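\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LCSS}{\ensuremath{\mathsf{LCSS}}\xspace}
\newcommand{\ALSS}{\ensuremath{\mathsf{ALSS}}\xspace}
\newcommand{\yes}{\textnormal{\textsc{yes}}\xspace}
\newcommand{\no}{\textnormal{\textsc{no}}\xspace}

\title{A Simple Algorithm for Largest Cardinality Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Largest Cardinality Subset Sum} (\LCSS), the input consists of $n$
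nonnegative integers and a target $t$, and the goal is to determine the largest
number of items that add up to exactly $t$. Bhati, Dhar, Dutta, Rajasree, and
W\k{e}grzycki (2026) solved this problem in randomized time
$\Ot(n+\sqrt n\,t)$.

We give a short, self-contained proof of their theorem. Each item is placed at a
random node of a binary tree, at a depth determined by its value, and a single
recurrence is evaluated on the tree. The proof uses only the Chernoff bound,
Newton's identities, and fast polynomial multiplication. It also shows that the
factor $\sqrt n$ can be replaced by the square root of the optimal cardinality.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{Subset Sum}, one must decide whether some of the nonnegative integers
$a_1,\ldots,a_n$ add up to a given target $t$. The classical $\Oh(nt)$ bound of
Bellman~\cite{Bellman} was lowered to $\Ot(n+\sqrt n\,t)$ by Koiliaris and
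Xu~\cite{KX} and, with randomization, to $\Ot(n+t)$ by Bringmann~\cite{Bri}.
Jin and Wu~\cite{JW} reached the latter bound algebraically, and
Chan~\cite{Chan} reached it deterministically. This paper concerns the variant
in which the solution should use as many items as possible. We write
$\Sigma(S)=\sum_{i\in S}a_i$ for a set $S$ of indices.

\begin{definition}[\textsf{Largest Cardinality Subset Sum} (\LCSS)]
The input consists of integers $a_1,\ldots,a_n\ge0$ and $t\ge1$. The output is
the maximum of $|S|$ over all $S\subseteq\{1,\ldots,n\}$ with $\Sigma(S)=t$, or
``unattainable'' if there is no such $S$.
\end{definition}

Bellman's dynamic program extends to \LCSS with the same running time. Jin and
Mao~\cite[Proposition~D.3]{JM} obtained time $\Ot(n+\sqrt n\,t)$ under the
assumption that subset sums can be decomposed into arithmetic progressions in
near-linear time. The main theorem of Bhati, Dhar, Dutta, Rajasree, and
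W\k{e}grzycki~\cite{BDDRW} gives this bound with no assumption. Theirs is the
only unconditional proof that we know of.

\subsection{Related work}\label{sec:related}

Our proof builds on several earlier ideas. From~\cite{BDDRW} we keep the
central one: merge sets of (sum, cardinality) pairs along a binary tree, and
retain only cardinalities close to their expectation. The binary search over
the cardinality is also theirs. Such windows around an expectation were used
earlier for knapsack by Bringmann and Cassis~\cite{BC} and by He and
Xu~\cite{HX}.

Spreading the items of value about $t/2^d$ over roughly $2^d$ random classes,
so that each class receives logarithmically many items of a solution, is due to
Bringmann~\cite{Bri}. Our tree is a variant of the recursion of Bringmann and
Nakos~\cite{BN20,BN21}, which handles large items at the current node and splits
the others at random between two children. Finally, Lemma~\ref{lem:few} below,
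on sums of few items, is essentially known~\cite{KX}; see
also~\cite[Lemma~2.1]{Chan}. We prove it with Newton's identities, which are a
coefficientwise form of the power-series method of~\cite{JW} and were applied
to other variants of Subset Sum by Dutta and Rajasree~\cite{DR}.

\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{BDDRW}, in a slightly
sharper form. Let $k^*$ be the largest number of \emph{positive} items that add
up to $t$, with $k^*=0$ if $t$ is unattainable. Then $k^*\le\min\{n,t\}$.

\begin{theorem}\label{thm:main}
Fix a constant $c\ge1$. \LCSS has a randomized algorithm that errs with
probability at most $n^{-c}$ and always runs in time
$\Ot(n+t+\sqrt{k^*}\,t)$. In particular, it runs in time $\Ot(n+\sqrt n\,t)$.
\end{theorem}

Thus one algorithm gives the bound $\Ot(n+t\min\{\sqrt n,\sqrt t\})$, which
in~\cite{BDDRW} is obtained by combining two.

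\paragraph{Organization of the paper.}
Section~\ref{sec:overview} explains where the simplification comes from, and
Section~\ref{sec:prelim} states three standard tools.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The short proofs of
the two algorithmic tools are in Appendix~\ref{sec:deferred}.

\section{Technical Overview}\label{sec:overview}

The algorithm of~\cite{BDDRW} keeps items only at the leaves of its merge tree.
Large items would make the sums at a leaf too large, so those above $t/\sqrt n$
are processed separately and matched with the others at the end. The sums of
the remaining items are controlled by a layer-by-layer concentration argument.
Both the large items and the leaves involve subsets of about $\sqrt n$ items.
These are handled by a bivariate version of the Jin--Wu algorithm, with
power-series exponentiation modulo a random prime.

We instead put an item of value about $t/2^d$ at a random node \emph{of depth
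$d$}. The analysis then rests on one observation: a solution has at most $2^d$
items above depth $d$, and there are exactly $2^d$ nodes of depth $d$. For a
solution with $k$ items, this has three consequences.
\begin{enumerate}
\item A node holds at most two solution items in expectation. So it suffices to
consider subsets of logarithmic size at each node, and Newton's identities list
their sums directly.
\item Once we take only logarithmically many items per node, every sum formed
in a subtree rooted at depth $d$ is automatically $\Ot(t/2^d)$. Sums need
neither truncation nor a tail bound.
\item The expected number of solution items in such a subtree is within $1$ of
$k/2^d$, whatever the values of the items are. So one window of width
$\Ot(\sqrt k)$ around $k/2^d$ serves large and small items alike.
\end{enumerate}
Each of the $2^d$ nodes of depth $d$ therefore has a table of size
$\Ot(\sqrt k\,t/2^d)$, and each depth costs $\Ot(\sqrt k\,t)$ time. No Subset
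Sum algorithm is needed as a subroutine.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$ and $\log=\log_2$. The notation $\Ot$ hides
factors polylogarithmic in $n+t$ and, when an error parameter $\delta$ is
present, in $1/\delta$. For $P,Q\subseteq\mathbb Z^2$, let
$P\oplus Q=\{(s+s',j+j'):(s,j)\in P,\ (s',j')\in Q\}$.

\begin{lemma}[Chernoff bound; see {\cite[Theorems~2.1 and~2.8]{JLR}}]
\label{lem:chernoff}
If $W$ is a sum of independent $\{0,1\}$-valued random variables,
$\mu=\EE[W]$, and $\lambda>0$, then
\[
 \Pr\bigl[|W-\mu|\ge\lambda\bigr]\le
 2\exp\Bigl(-\frac{\lambda^2}{2\mu+\lambda}\Bigr).
\]
\end{lemma}

The next two lemmas are deterministic, and both follow from fast polynomial
multiplication.

\begin{lemma}[Sumsets]\label{lem:sumset}
If each of $P,Q\subseteq\mathbb Z^2$ lies in a box of $M_1\times M_2$ integer
points, then $P\oplus Q$ can be computed in time
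$M_1M_2\operatorname{polylog}(2M_1M_2)$.
\end{lemma}

\begin{lemma}[Sums of few items]\label{lem:few}
Let $q,u\ge1$ be integers, and let $Z\subseteq[n]$ satisfy $a_i\le u$ for all
$i\in Z$. The set $\{(\Sigma(S),|S|):S\subseteq Z,\ |S|\le q\}$ can be computed
in time $\Oh(|Z|)+u\cdot\operatorname{poly}(q,\log(n+u))$.
\end{lemma}

\section{Largest Cardinality Subset Sum}\label{sec:main}

We solve the following decision problem and then search over $k$.

\begin{definition}[\textsf{At-Least-$k$ Subset Sum} (\ALSS)]
Given integers $k,t\ge1$ and $a_1,\ldots,a_n\in[t]$, decide whether some
$X\subseteq[n]$ has $\Sigma(X)=t$ and $|X|\ge k$.
\end{definition}

\subsection{Algorithm for At-Least-\texorpdfstring{$k$}{k} Subset Sum}

Fix an error parameter $\delta\in(0,1]$, and set
\[
 h=\lfloor\log t\rfloor,\qquad q=4\lceil\log(8t/\delta)\rceil\ge12.
\]

\subsubsection{Color coding on a tree}\label{sec:placement}

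Take the complete binary tree with depths $0,\ldots,h$. It has fewer than $2t$
nodes. For each item $i$, let $d_i\in\{0,\ldots,h\}$ be the integer with
\[
 t/2^{d_i+1}<a_i\le t/2^{d_i},
\]
and place $i$ at a uniformly random node of depth $d_i$, independently of the
other items. Let $Z_v$ be the set of items placed at node $v$, and let $T_v$ be
the set of items placed at $v$ or below it.

\subsubsection{Probabilistic guarantees}

\begin{lemma}\label{lem:prob}
Fix $Y\subseteq X\subseteq[n]$ with $\Sigma(X)=t$ and $|Y|=k$. With probability
at least $1-\delta$, for every $d$ and every node $v$ of depth $d$,
\[
 \textup{(a)}\quad |X\cap Z_v|\le q,
 \qquad\qquad
 \textup{(b)}\quad \bigl||Y\cap T_v|-k/2^d\bigr|\le q\sqrt k.
\]
\end{lemma}

\begin{proof}
For every integer $d\ge0$, at most $2^d$ items of $X$ have $d_i<d$, since each
of them has value more than $t/2^d$. Hence at most $2^{d+1}$ items of $X$ have
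$d_i=d$, and between $k-2^d$ and $k$ items of $Y$ have $d_i\ge d$.

Let $v$ have depth $d$. Item $i$ lies in $Z_v$ with probability $2^{-d}$ if
$d_i=d$, and never otherwise. It lies in $T_v$ with probability $2^{-d}$ if
$d_i\ge d$, and never otherwise. Therefore
\[
 \EE|X\cap Z_v|\le2
 \qquad\text{and}\qquad
 k/2^d-1\le\EE|Y\cap T_v|\le k/2^d.
\]
If (a) fails at $v$, then $|X\cap Z_v|$ differs from its mean $\mu$ by at least
$\lambda=q/2$, and here $2\mu+\lambda\le q$. If (b) fails at $v$, then
$|Y\cap T_v|$ differs from its mean $\mu$ by at least $\lambda=q\sqrt k/2$, and
here $2\mu+\lambda\le qk$. By Lemma~\ref{lem:chernoff}, each of these events
has probability at most $2e^{-q/4}\le\delta/(4t)$. There are fewer than $4t$
events, so a union bound finishes the proof.
\end{proof}

\subsubsection{Algorithm steps}

\begin{theorem}\label{thm:decision}
\ALSS has a randomized algorithm with running time $\Ot(n+\sqrt k\,t)$ that
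rejects every \no-instance and accepts each \yes-instance with probability at
least $1-\delta$.
\end{theorem}

\begin{proof}
We may assume $k\le n$, since otherwise the answer is \no.

\paragraph{Description of the algorithm.}
Place the items as in Section~\ref{sec:placement}. Then, from the leaves
upwards, compute for each node $v$ the sets of integer pairs
\begin{align*}
 Q_v&=\bigl\{(\Sigma(S),j): S\subseteq Z_v,\ 0\le j\le|S|\le q\bigr\},\\
 P_v&=\bigl\{(s,j)\in Q_v\oplus P_{v'}\oplus P_{v''}:
        |j-k/2^d|\le q\sqrt k\bigr\}.
\end{align*}
Here $d$ is the depth of $v$, and $v',v''$ are its children; at a leaf, the
terms $P_{v'}$ and $P_{v''}$ are omitted. Accept if and only if
$(t,k)\in P_{\mathrm{root}}$. See Algorithm~\ref{alg:main}.

\paragraph{Correctness.}
Note that $T_v$ is the disjoint union of $Z_v$, $T_{v'}$, and $T_{v''}$. By
induction from the leaves, every $(s,j)\in P_v$ therefore has a \emph{witness}:
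a set $S\subseteq T_v$ with $\Sigma(S)=s$ and $|S|\ge j$ that contains at most
$q$ items from each node. A witness for $(t,k)$ is a solution, so the algorithm
accepts only \yes-instances.

\paragraph{Failure probability.}
On a \yes-instance, fix a solution $X$ and a set $Y\subseteq X$ of size $k$
before the items are placed. With probability at least $1-\delta$, properties
(a) and (b) of Lemma~\ref{lem:prob} hold at every node. In that case we claim
that
\begin{equation}\label{eq:survives}
 \bigl(\Sigma(X\cap T_v),\,|Y\cap T_v|\bigr)\in P_v
 \qquad\text{for every node }v.
\end{equation}
Indeed, (a) and $Y\subseteq X$ give $(\Sigma(X\cap Z_v),|Y\cap Z_v|)\in Q_v$.
Adding the pairs that induction provides for the children of $v$, if any, gives
the pair in~\eqref{eq:survives}, and by (b) this pair is retained in $P_v$. At
the root the pair is $(t,k)$, so the algorithm accepts.

\paragraph{Running time.}
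Let $v$ have depth $d$, and note that $t/2^d\ge1$. Lemma~\ref{lem:few} with
$u=\lfloor t/2^d\rfloor$ yields $Q_v$ in time $\Ot(|Z_v|+t/2^d)$. For
$d\le\ell\le h$, the subtree of $v$ has $2^{\ell-d}$ nodes of depth $\ell$, and
their items have value at most $t/2^\ell$. A witness takes at most $q$ items
per node, so every $(s,j)\in P_v$ satisfies
\[
 0\le s\le\sum_{\ell=d}^{h}2^{\ell-d}\cdot q\cdot\frac{t}{2^\ell}
 \le(h+1)\,q\,\frac{t}{2^d}.
\]
Applying this to the children, we see that each of $Q_v$, $P_{v'}$, and
$P_{v''}$ lies in a box of $\Ot(t/2^d)\times\Ot(\sqrt k)$ integer points. Two
applications of Lemma~\ref{lem:sumset} and a scan then give $P_v$ in time
$\Ot(\sqrt k\,t/2^d)$. The placement takes $\Ot(n+t)$ time and the sets $Z_v$
partition $[n]$, so the total time is
\[
 \Ot(n+t)+\sum_{d=0}^{h}2^d\cdot\Ot\bigl(\sqrt k\,t/2^d\bigr)
 =\Ot(n+\sqrt k\,t).\qedhere
\]
\end{proof}

\begin{algorithm}[htb]
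\caption{$\mathtt{AtLeast}((a_1,\ldots,a_n),t,k,\delta)$; see
Theorem~\ref{thm:decision}}\label{alg:main}
\begin{algorithmic}[1]
\State $h\gets\lfloor\log t\rfloor$, \ $q\gets4\lceil\log(8t/\delta)\rceil$
\State Place each $i\in[n]$ at a random node of depth
       $\lfloor\log(t/a_i)\rfloor$.
\For{$d=h,\ldots,0$ and each node $v$ of depth $d$}
  \State $R\gets\{(\Sigma(S),j):S\subseteq Z_v,\ 0\le j\le|S|\le q\}$
         \Comment{Lemma~\ref{lem:few}}
  \State $R\gets R\oplus P_w$ for each child $w$ of $v$
         \Comment{Lemma~\ref{lem:sumset}}
  \State $P_v\gets\{(s,j)\in R:|j-k/2^d|\le q\sqrt k\}$
\EndFor
\State \Return \yes if $(t,k)\in P_{\mathrm{root}}$, and \no otherwise
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm for Largest Cardinality Subset Sum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\delta=n^{-c-1}$, and let $z$ be the number of items of value zero. Delete
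these items and all items larger than $t$. The required output is $k^*+z$ if
$k^*\ge1$, and ``unattainable'' if $k^*=0$. For $k\ge1$, the remaining items
form a \yes-instance of \ALSS exactly when $k\le k^*$.

Run the algorithm of Theorem~\ref{thm:decision} for $k=1,2,4,\ldots$ until it
first rejects, say at $k=2^r$. If $r=0$, output ``unattainable''. Otherwise,
find $k^*$ by binary search in $[2^{r-1},2^r)$ and output $k^*+z$. Every call
uses fresh randomness, and no value of $k$ is tested twice.

The output is correct if no call errs. Only calls with $1\le k\le k^*$ can err,
so the error probability is at most $k^*\delta\le n^{-c}$. Since a value
$k>k^*$ is never accepted, every execution makes $\Oh(\log(k^*+2))$ calls, all
with $k\le\max\{1,2k^*\}$. The total time is $\Ot(n+t+\sqrt{k^*}\,t)$.
\end{proof}

\appendix
\section{Deferred Proofs}\label{sec:deferred}

We use the following standard fact~\cite[Chapter~8]{GG}: two integer
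polynomials of degree less than $D$ with $b$-bit coefficients can be multiplied
exactly and deterministically in time $Db\operatorname{polylog}(2Db)$.

\begin{proof}[Proof of Lemma~\ref{lem:sumset}]
Translate each set into $[0,M_1)\times[0,M_2)$ and encode it as the sum of the
monomials $x^{s+2M_1j}$ over its pairs $(s,j)$. Two first coordinates add up to
less than $2M_1$. Hence the monomials of the product, which has degree
$\Oh(M_1M_2)$, encode exactly the pairs of the translated sumset.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Define the integer polynomials
\[
 p(x)=\sum_{i\in Z}x^{a_i},\qquad
 e_j(x)=\sum_{S\subseteq Z,\ |S|=j}x^{\Sigma(S)}.
\]
We must list the pairs $(s,j)$ with $j\le q$ such that $x^s$ occurs in $e_j$.
Now $e_j(x)$ is the $j$th elementary symmetric polynomial of the monomials
$(x^{a_i})_{i\in Z}$, and $p(x^r)$ is their $r$th power sum. So $e_0=1$, and
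Newton's identities state that
\[
 j\,e_j(x)=\sum_{r=1}^{j}(-1)^{r-1}\,p(x^r)\,e_{j-r}(x)\qquad(j\ge1).
\]
We build $p$ in time $\Oh(|Z|+u)$ and compute $e_1,\ldots,e_q$ in this order,
dividing exactly by $j$ at step $j$. This takes $\Oh(q^2)$ multiplications and
additions of polynomials of degree at most $qu$, whose coefficients have
absolute value at most $qn^q$. The time bound follows.
\end{proof}

\end{document}
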